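\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hw}{\mathcal H_w}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} {\itshape #2}\par\medskip}

\begin{document}

\title{A convergent commutator expansion for two-photon processes in atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fratini, Safari, Amaro and Santos proposed to evaluate two-photon amplitudes from nested commutators, with no sum over intermediate states. Their series requires a non-singular potential and a high photon energy, and we show that it can diverge even then. We remove both restrictions by inserting into the commutator recursion an explicit weight that vanishes where two particles meet. For every atom or molecule with fixed nuclei and exact Coulomb interactions, all weighted commutators are finite. Linear combinations of the first $n$ of them converge to the dipole Rayleigh and Raman amplitudes with error $O(n^{-\gamma})$, $\gamma>0$. This holds below and above the ionization threshold, at all photon energies outside a closed countable set. Off the spectrum, each order carries an explicit error bound and all multipoles may be included. Lower bounds for hydrogen show that the power law cannot be replaced by a faster decay.
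\end{abstract}

\maketitle

\section{Introduction}

Rayleigh scattering, Raman scattering and two-photon absorption are basic probes of atoms and molecules. Their amplitudes contain a sum over the whole spectrum of the target, which is rarely known. The sum is usually avoided by solving an inhomogeneous Schr\"odinger equation \cite{DL}, or by running a Lanczos recursion on a discretized hamiltonian \cite{Rocca}.

Fratini, Safari, Amaro and Santos \cite{FSAS} took an algebraic route. They expanded the amplitude in inverse powers of the photon energy, with nested commutators of hamiltonian and momentum as coefficients. Only the initial and final states are then needed. They stated that the series converges for any non-singular potential at sufficiently high photon energy. This leaves out optical frequencies, and it leaves out the Coulomb potential, for which the higher terms are infinite. The true high-energy expansion of a Coulomb system contains half-integer powers and logarithms \cite{Schwartz,FH}. Si\l{}kowski has recently carried it through order $E^{-9/2}$ for the diagonal element that enters the Bethe logarithm \cite{Silk}. Such asymptotic formulas do not determine the amplitude at a fixed energy.

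Here we construct a commutator expansion that converges at fixed photon energy, low or high, for any number of electrons and nuclei. The recursion $O_{k+1}=[H,O_k]$ of Ref.~\cite{FSAS} is replaced by
\[
O_{k+1}=w\,\big([H,O_k]-E\,O_k\big),\qquad \frac1w=1+\sum_a\frac1{r_a^2},
\]
where $r_a$ runs over the electron--nucleus and electron--electron distances. We prove that the error decreases as a power of the order, and that no faster law holds in general. The complete statement for atoms and molecules is Result 4 in Sec.~\ref{sec:mol}. To our knowledge, no commutator expansion had been shown to converge for these systems.

Several ingredients have precedents. Multiplying $H-E$ by a function that vanishes at the coalescences is the idea of Nakatsuji's scaled Schr\"odinger equation \cite{Nak}, which has given very accurate bound states. His scaling functions usually vanish linearly, whereas our proof needs a quadratic zero. Our coefficients are fixed by the minimal-residual rule \cite{SS}. Vectors with $\|L^ku\|\le C^k(2k)!$, and their link with $\cos(t\sqrt L)$, were studied in Refs.~\cite{MM,Simon}. Regularizing collisions and then mapping a strip onto a disc goes back to Sundman \cite{Sundman}. For non-negative unbounded operators, Caruso and Michelangeli \cite{CM} proved convergence of conjugate gradients on quasi-analytic vectors, without a rate. We need to allow the faster growth $(2k)!$, as well as indefinite and non-self-adjoint operators, and we obtain a rate.

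Atomic units are used. The letters $C,c$ denote positive constants that do not depend on the order of the expansion.

\section{The two-photon amplitude}

Let $H=-\frac12\nabla^2+V$ be the target hamiltonian, with $V$ real. It acts on an open set $\Omega\subset\mathbb R^d$ from which the singular points of $V$ have been removed, and it is defined as the Friedrichs extension from $C_c^\infty(\Omega)$. For identical particles, all operators below commute with permutations, and all spaces and the spectrum $\sigma(H)$ refer to states with the physical exchange symmetry.

Let $\psi_i,\psi_f$ be normalized eigenstates with energies $E_i,E_f$. Given two photon vertices $A$ and $B$, set
\begin{equation}
\mathcal A(z)=\langle B\psi_f|s\rangle,\qquad s=(H-z)^{-1}A\psi_i .
\label{amp}
\end{equation}
In the continuous spectrum, $\mathcal A(z)$ means the limit $\mathcal A(z+i0)$. For $N$ electrons with total momentum $\bm P$, the Kramers--Heisenberg amplitude in the dipole approximation is
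\begin{equation}
\mathcal M=N\,\bm\epsilon_1\cdot\bm\epsilon_2^*\,\delta_{fi}-\mathcal A_{12}-\mathcal A_{21}.
\label{KH}
\end{equation}
Here $\bm\epsilon_{1,2}$ are the polarizations of the incident and scattered photons, whose energies are $E_{1,2}$. The term $\mathcal A_{12}$ is Eq.~\eqref{amp} with $z=E_i+E_1$, $A=\bm\epsilon_1\cdot\bm P$, $B=\bm\epsilon_2\cdot\bm P$. The term $\mathcal A_{21}$ has $z=E_i-E_2$, $A=\bm\epsilon_2^*\cdot\bm P$, $B=\bm\epsilon_1^*\cdot\bm P$. Two-photon absorption and decay are built from Eq.~\eqref{amp} in the same way.

We allow any vertex $A=a_0(x)+\sum_l a_l(x)p_l$ whose coefficients are holomorphic and bounded for $|\mathrm{Im}\,x_l|<\frac12$, $l=1,\dots,d$. Their common bound is denoted by $|A|$. This includes the retarded vertex $\sum_j e^{i\bm q\cdot\bm r_j}\bm\epsilon\cdot\bm p_j$.

\section{Weighted commutator expansion}

\subsection{The weight}
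\label{sec:weight}

Let $0<w\le1$ be a function on $\Omega$, and put $g=\sqrt w$. We regard $g$ as a local length scale and define the polydiscs
\[
D(x,\rho)=\{x'\in\mathbb C^d:\ |x'_l-x_l|<\rho\,g(x)\ \text{for all }l\}.
\]
We call $w$ \emph{admissible} if it has the following two properties.

\begin{itemize}
\item[(W1)] There are $\varepsilon\in(0,\frac12]$ and $C$ such that, for every $x\in\Omega$, the real points of $D(x,\varepsilon)$ lie in $\Omega$, and $w,V$ extend holomorphically to $D(x,\varepsilon)$ with
\[
C^{-1}w(x)\le|w|\le Cw(x),\qquad |V|\le C/w(x).
\]
\item[(W2)] There are $\Lambda>0$ and $b$ such that $1/w\le\Lambda(H+b)$ as quadratic forms on $C_c^\infty(\Omega)$.
\end{itemize}
Explicit admissible weights are given in Secs.~\ref{sec:single} and \ref{sec:mol}.

Let $\Hw$ be the Hilbert space with scalar product $\langle u|v\rangle_w=\int u^*v\,\dd x/w$. By (W1) and (W2), the form norm of $H$ is equivalent to $(\|\nabla u\|^2+\|u\|_w^2)^{1/2}$. The form domain of $H$ is
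\begin{equation}
\mathcal Q=\{u\in\Hw:\ \nabla u\in L^2(\Omega)\}.
\label{Q}
\end{equation}
To see that test functions are dense in this set, cut $u$ off across the shell where the distance to $\partial\Omega$ lies between $\delta$ and $2\delta$. That distance is at least $\varepsilon g$, so the cutoff has gradient at most $C/g$. The error tends to zero with $\delta$ by dominated convergence. A cutoff at infinity and a mollification complete the approximation.

The closed form $\frac12\|\nabla u\|^2$ on $\mathcal Q$ defines a self-adjoint operator $L_0\ge0$ in $\Hw$, which acts as $-\frac12w\nabla^2$. Our basic operator is
\begin{equation}
L=w(H-z)=L_0+w(V-z).
\label{L}
\end{equation}
By (W1), the last term is \emph{bounded}, however singular $V$ is at $\partial\Omega$. For $v\in\mathcal Q$ and $u\in\mathrm{dom}\,L$,
\begin{equation}
\langle v|Lu\rangle_w=\langle v|(H-z)u\rangle ,
\label{form}
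\end{equation}
with the right side read as a form. If $z\notin\sigma(H)$, then $H-z$ maps $\mathcal Q$ isomorphically onto its dual. Every element of $\Hw$ defines a bounded functional on $\mathcal Q$, so $L$ has a bounded inverse. Equation \eqref{form} also gives $Ls=wA\psi_i$.

\subsection{The recursion}

Put $E=z-E_i$, which is $E_1$ in $\mathcal A_{12}$ and $-E_2$ in $\mathcal A_{21}$. We define differential operators on $\Omega$ by
\begin{equation}
O_1=wA,\qquad O_{k+1}=w\,\big([H,O_k]-E\,O_k\big).
\label{rec}
\end{equation}
For example,
\[
O_2=w^2\big([H,A]-EA\big)-w\big(\tfrac12(\nabla^2w)+\nabla w\cdot\nabla\big)A .
\]
For $w=1$, the operators $O_1,\dots,O_n$ span the same space as the first $n$ commutators of Ref.~\cite{FSAS}. Since $H\psi_i=E_i\psi_i$, the functions $u_k=O_k\psi_i$ obey $u_{k+1}=w(H-z)u_k$ in $\Omega$. In Sec.~\ref{sec:growth} we show that all of them lie in $\mathrm{dom}\,L$, so that $u_{k+1}=L^ku_1$.

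\subsection{$n^{th}$ order and its error}

The transition operator, intermediate state and amplitude at order $n$ are
\begin{equation}
T_n=\sum_{k=1}^nc_kO_k,\qquad s_n=T_n\psi_i,\qquad
\mathcal A^{(n)}(z)=\langle B\psi_f|T_n\psi_i\rangle .
\label{Tn}
\end{equation}
We choose the coefficients that attain
\begin{equation}
R_n(z)=\min_{c_1,\dots,c_n}\Big\|u_1-\sum_{k=1}^nc_ku_{k+1}\Big\|_w .
\label{Rn}
\end{equation}
With $G_{jk}=\langle u_j|u_k\rangle_w$, they solve the $n$ linear equations $\sum_kG_{j+1,k+1}c_k=G_{j+1,1}$. Both $c_k$ and $R_n$ are thus obtained from integrals over the initial state alone.

The vector in Eq.~\eqref{Rn} is $L(s-s_n)$. For any $\chi\in L^2$, Eq.~\eqref{form} gives
\[
\langle\chi|s-s_n\rangle=\langle(H-z^*)^{-1}\chi\,|\,L(s-s_n)\rangle_w .
\]
By (W2), $\|(H-z^*)^{-1}\chi\|_w^2\le\Lambda\|\chi\|^2\sup_{\lambda\in\sigma(H)}(\lambda+b)/|\lambda-z|^2$. Writing $\delta_z$ for the distance from $z$ to $\sigma(H)$, we obtain
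\begin{equation}
\|s-s_n\|\le\frac{\sqrt{\Lambda(\delta_z+|z+b|)}}{\delta_z}\,R_n(z),\qquad
|\mathcal A-\mathcal A^{(n)}|\le\|B\psi_f\|\,\|s-s_n\| .
\label{cert}
\end{equation}
The same bound holds for any other coefficients, with $R_n$ replaced by their residual.

\section{General convergence results}

\subsection{Growth of the commutators}
\label{sec:growth}

Call a function $u$ on $\Omega$ \emph{regular} if there are $\rho\in(0,\varepsilon]$ and a majorant $M$ with $\|M\|_w<\infty$ such that, for each $x\in\Omega$, $u$ extends holomorphically to $D(x,\rho)$ with $|u|\le M(x)$. In the Appendix we prove that every eigenstate is regular. By Cauchy's inequality, $u_1=wA\psi_i$ is then regular too, with half the radius and majorant $C|A|M$.

Let $u$ be regular. On $D(x,\rho)$ we have $|w|\le Cg(x)^2$ and $|w(V-z)|\le C$. Apply $w(H-z)$ to $u$ a total of $k$ times, and shrink the radius by $\rho g(x)/2k$ each time. By Cauchy's inequality, each step multiplies the supremum by at most $(Ck/\rho)^2$. Hence
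\[
\big|[w(H-z)]^ku\big|\le(Ck/\rho)^{2k}M(x)\quad\text{on }D(x,\rho/2).
\]
All these functions are therefore regular. A regular function has gradient at most $CM/g\in L^2$, so it belongs to $\mathcal Q$. Integration by parts against test functions, which are dense in $\mathcal Q$, then shows that it belongs to $\mathrm{dom}\,L$. In particular, no contact terms arise at $\partial\Omega$. Using $(2k)!\ge(2k/e)^{2k}$, we find a constant $\Gamma$ with
\begin{equation}
\|L^ku\|_w\le\Gamma^{2k}(2k)!\,\|M\|_w\qquad(k\ge0).
\label{growth}
\end{equation}

\subsection{A filter built from the wave equation}
\label{sec:filter}

To bound $R_n$ we need a polynomial $\mathcal P_n$ of degree at most $n$, with $\mathcal P_n(0)=1$, for which $\mathcal P_n(L)u_1$ is small. We first find a non-polynomial function of $L$ that does this job.

Since $L$ is a bounded perturbation of $L_0\ge0$, the equation $U''=-LU$ is solved by a cosine family $\mathsf C(t)=\cos(t\sqrt L)$. Put $\mathsf S(t)=\int_0^t\mathsf C$. We use the following standard facts (Ref.~\cite{ABHN}, Sec.~3.14):
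\begin{align}
&\|\mathsf C(t)\|,\ \|\mathsf S(t)\|\le e^{\beta|t|},\qquad \beta^2=1+\sup|w(V-z)|,\label{c1}\\
&2\,\mathsf C(t)\mathsf C(t')=\mathsf C(t+t')+\mathsf C(t-t'),\label{c2}\\
&e^{-\sigma L}=\frac1{\sqrt{4\pi\sigma}}\int e^{-t^2/4\sigma}\,\mathsf C(t)\,\dd t\qquad(\mathrm{Re}\,\sigma>0).\label{c3}
\end{align}

Let $z\notin\sigma(H)$. We claim that there is an even function $\varphi_0$ with
\[
\int\varphi_0\,\dd t=1,\qquad\int|\varphi_0|e^{\beta|t|}\dd t<\infty,\qquad\Big\|\int\varphi_0\,\mathsf C\,\dd t\Big\|\le\frac14 .
\]

If $z$ is real, $L$ is self-adjoint and invertible, so $\|e^{-\sigma L^2}\|\le\frac14$ for large $\sigma>0$. Take $\varphi_0(t)=(2\pi)^{-1}\int e^{-\sigma\xi^4+i\xi t}\dd\xi$. Shifting the contour shows that $\varphi_0$ decays faster than any exponential. Thus $\int\varphi_0(t)\cos(\xi t)\dd t=e^{-\sigma\xi^4}$ for all complex $\xi$, and the spectral theorem gives $\int\varphi_0\mathsf C\,\dd t=e^{-\sigma L^2}$.

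If $z$ is not real, choose $|\alpha|<\pi/2$ with $\mathrm{Im}\,z\,\tan\alpha\ge\mathrm{Re}\,z+b$. Equation \eqref{form} and (W2) give
\[
\mathrm{Re}\,e^{i\alpha}\langle u|Lu\rangle_w\ge\cos\alpha\,\langle u|(H+b)u\rangle\ge\frac{\cos\alpha}{\Lambda}\|u\|_w^2 .
\]
For $\sigma=|\sigma|e^{i\alpha}$ it follows that $\|e^{-\sigma L}\|\le e^{-|\sigma|\cos\alpha/\Lambda}$. The Gaussian in Eq.~\eqref{c3}, with $|\sigma|$ large, then serves as $\varphi_0$. This proves the claim.

Truncating $\varphi_0$ to a long interval $[-t_0,t_0]$ and renormalizing it, we obtain an even function $\varphi$ such that
\begin{equation}
\int\varphi\,\dd t=1,\qquad\Phi=\int_{-t_0}^{t_0}\varphi\,\mathsf C\,\dd t,\qquad\|\Phi\|\le\frac12 .
\label{Phi}
\end{equation}
By Eq.~\eqref{c2}, $\Phi^m=\int\varphi_m\mathsf C\,\dd t$, where $\varphi_m$ is the $m$-fold convolution of $\varphi$. The function $\varphi_m$ has integral $1$, is supported in $|t|\le mt_0$, and obeys $\|\varphi_m\|_1\le\|\varphi\|_1^m$.

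\subsection{Convergence off the spectrum}
\label{sec:conv}

Let $u$ be regular, with $\|M\|_w=1$, and put $U(t)=\mathsf C(t)u$. Its derivatives are
\[
U^{(2k)}=(-1)^k\mathsf C(t)L^ku,\qquad U^{(2k+1)}=(-1)^{k+1}\mathsf S(t)L^{k+1}u .
\]
By Eqs.~\eqref{growth} and \eqref{c1}, the Taylor series of $U$ at any real point has radius at least $1/\Gamma$. With $\tau=1/2\Gamma$, the function $U$ is therefore holomorphic for $|\mathrm{Im}\,t|<\tau$, and $\|U(t)\|_w\le Ce^{\beta|\mathrm{Re}\,t|}$ there.

The map $t=\tau\,\mathrm{artanh}\,\zeta$ sends the unit disc into this strip. Define polynomials $\pi_k$ by
\begin{equation}
\cos\big(\tau\sqrt\lambda\;\mathrm{artanh}\,\zeta\big)=\sum_{k\ge0}\pi_k(\lambda)\,\zeta^{2k}.
\end{equation}
Then $\deg\pi_k\le k$, $\pi_0=1$, and $\pi_k(0)=0$ for $k\ge1$. Comparing Taylor coefficients at $\zeta=0$ gives
\[
U(\tau\,\mathrm{artanh}\,\zeta)=\sum_{k\ge0}\zeta^{2k}\,\pi_k(L)u\qquad(|\zeta|<1).
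\]
The left side has norm at most $C(1-|\zeta|)^{-\beta\tau/2}$. Cauchy's inequality on the circle $|\zeta|=1-1/(2k+2)$ yields
\begin{equation}
\|\pi_k(L)u\|_w\le C(k+1)^{\beta\tau/2}.
\label{pik}
\end{equation}
The factorial growth of the individual commutators cancels in these combinations.

For large $n$, let $m=\lfloor\tau\ln n/4t_0\rfloor$ and
\begin{equation}
\mathcal P_n(\lambda)=\sum_{k=0}^n\pi_k(\lambda)\int\varphi_m(t)\tanh^{2k}(t/\tau)\,\dd t .
\label{Pn}
\end{equation}
This polynomial has degree at most $n$, and $\mathcal P_n(0)=1$. If the sum were extended to all $k$ and applied to $u$, it would give $\Phi^mu$. On the support of $\varphi_m$ we have $|t|/\tau\le\frac14\ln n$, hence $|\tanh(t/\tau)|\le1-n^{-1/2}$. Moreover $\|\varphi_m\|_1\le n^C$. By Eq.~\eqref{pik},
\begin{equation}
\|\mathcal P_n(L)u-\Phi^mu\|_w\le Cn^C\sum_{k>n}k^{\beta\tau/2}e^{-2k/\sqrt n}\le Ce^{-\sqrt n}.
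\label{tail}
\end{equation}
On the other hand, $\|\Phi^m\|\le2^{-m}\le2n^{-\gamma}$, where
\begin{equation}
\gamma=\frac{\tau\ln2}{4t_0}>0 .
\label{gamma}
\end{equation}

Now write $\mathcal P_n(\lambda)=1-\sum_{k=1}^nc_k\lambda^k$. These $c_k$ are allowed in Eq.~\eqref{Rn}, and their residual is $\mathcal P_n(L)u_1$. They do not depend on $A$. Also, $\Gamma,\beta,\alpha,\sigma$ and $t_0$ can be kept fixed while $z$ ranges over a compact subset of the open upper half-plane. We have proved the following.

\result{1}{Let $w$ be admissible, let $\psi_i$ be any eigenstate, and let $z\notin\sigma(H)$. There are $C,\gamma>0$ such that
\begin{equation}
R_n(z)\le C|A|\,n^{-\gamma}\qquad(n\ge1).
\label{rate}
\end{equation}
By Eq.~\eqref{cert}, $s_n$ and $\mathcal A^{(n)}$ converge at this rate. The rate is also attained with coefficients that do not depend on the vertex. The constants are uniform on compact subsets of $\mathrm{Im}\,z>0$.}

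Complex $z$ covers resonant scattering with a phenomenological line width.

\subsection{Photon energies in the continuum}

Let $z_0\in\sigma(H)$. For $\eta>0$, let $n(\eta)$ be the first order at which the bound \eqref{cert} on the amplitude at $z_0+i\eta$ falls below $\eta$. It is finite by Result 1. Hence $\mathcal A^{(n(\eta))}(z_0+i\eta)\to\mathcal A(z_0+i0)$ as $\eta\to0$, whenever the latter limit exists.

A power law is recovered if $\mathcal A$ continues analytically from above to a neighborhood of $z_0$. We use extrapolation of logarithmic degree, a known device for stable analytic continuation \cite{DT}. Fix $\eta>0$ so small that the continuation is holomorphic near the disc $|z-z_c|\le2\eta$, where $z_c=z_0+i\eta$. For $J\ge1$ and $j=1,\dots,J$, set
\begin{equation}
z_j=z_c+\frac\eta2e^{2\pi ij/J},\qquad
\ell_j=\frac1J\sum_{k=0}^{J-1}\big(-2i\,e^{-2\pi ij/J}\big)^k,\qquad
\widetilde{\mathcal A}^{(n)}=\sum_{j=1}^J\ell_j\,\mathcal A^{(n)}(z_j).
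\label{extra}
\end{equation}
The $\ell_j$ are the Lagrange interpolation weights for the point $z_0$, and $\sum_j|\ell_j|\le2^J$.

The $k$th Taylor coefficient of $\mathcal A$ at $z_c$ is at most $C(2\eta)^{-k}$. Interpolation reproduces $(z-z_c)^k$ for $k<J$. For $k\ge J$, both this power and its interpolant have modulus at most $\eta^k$ at $z_0$. The interpolation error is thus at most $C2^{-J}$, and Eq.~\eqref{cert} gives
\[
|\widetilde{\mathcal A}^{(n)}-\mathcal A(z_0+i0)|\le C2^{-J}+C2^J\max_jR_n(z_j).
\]
Choose for $J$ the largest integer $J\le n$ with $\max_jR_n(z_j)\le4^{-J}$. By the uniformity in Result 1, such a $J$ exists for large $n$ and satisfies $4^{-J}\le Cn^{-\gamma}$. This rule requires no knowledge of $\gamma$.

\result{2}{For an admissible weight, the weighted commutators determine the amplitude at every real energy at which it is defined. Where the amplitude continues analytically across the real axis, the approximation \eqref{extra} has error $O(n^{-\gamma/2})$ for every sufficiently small fixed $\eta$, with $\gamma=\gamma(\eta)>0$.}

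\section{Application to single-particle targets}
\label{sec:single}

The bounds on $w$ in (W1) are easy to check. They hold whenever $1/w$ is a finite sum of positive terms, each of which extends holomorphically to $D(x,\varepsilon)$ and changes there by at most half its value at $x$.

\subsection{Potential box and anharmonic oscillators}

For the box $|x_l|<1$, take $1/w=1+\sum_l[(1-x_l)^{-2}+(1+x_l)^{-2}]$. Property (W2) is the one-dimensional Hardy inequality. Unweighted commutators miss the walls, because $p_l\psi_i$ violates the boundary condition. This is why the closed form of Ref.~\cite{FSAS} reduces to the Thomson amplitude in elastic scattering, although Eq.~\eqref{KH} has poles at the dipole-allowed transitions.

For a polynomial $V$ of degree $2m$ with $V\ge c|x|^{2m}-C$, take $1/w=(1+|x|^2)^m$. In both cases the spectrum is discrete, and Result 1 applies at all non-resonant energies.

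\subsection{Morse potential}

For $V=V_0(e^{-2ax}-2e^{-ax})$, take $1/w=1+e^{-2ax}$. This is admissible, since $V\ge\frac12V_0e^{-2ax}-2V_0$.

The unweighted series behaves differently. Put $\nu=\sqrt{2V_0}/a-\frac12>0$ and $y=(2\nu+1)e^{-ax}$. The ground state $\psi_0$, of energy $E_0$, has probability distribution $y^{2\nu-1}e^{-y}\dd y$ up to normalization. Direct differentiation gives
\[
p\psi_0=ia\Big(\nu-\frac y2\Big)\psi_0,\qquad
(H-E_0)\,y^j\psi_0=\frac{a^2}2\big[j\,y^{j+1}-j(j+2\nu)\,y^j\big]\psi_0 .
\]
So $(H-E_0)^kp\psi_0$ is $\psi_0$ times a polynomial of degree $k+1$, whose leading coefficient has modulus $(a/2)(a^2/2)^kk!$. Among monic polynomials of that degree, the Laguerre polynomial has the least mean square, namely $(k+1)!\,2\nu(2\nu+1)\cdots(2\nu+k)$. The moments $\mu_k=\langle p\psi_0|(H-E_0)^kp\psi_0\rangle$ therefore satisfy
\begin{equation}
\mu_{2k}\ge\frac{\nu a^2}2\Big(\frac{a^2}2\Big)^{2k}(k!)^4 .
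\end{equation}
Moments of a positive measure on $[0,\infty)$ are log-convex, so $\mu_{2k+1}\ge(\mu_1/\mu_0)\mu_{2k}$, with $\mu_1>0$.

The Rayleigh series of Ref.~\cite{FSAS} reads $\mathcal A_{12}+\mathcal A_{21}=-2\sum_k\mu_{2k+1}/E_1^{2k+2}$. It thus \emph{diverges at every photon energy}, although the potential is entire. The agreement between low orders reported there does not persist.

\subsection{Hydrogen: the power law is optimal}

For hydrogen, $w=r^2/(1+r^2)$; its admissibility is checked in Sec.~\ref{sec:mol}. Take $\psi_i=e^{-r}$, dropping the normalization, and $A=p_3$. Then $A\psi_i=if$, where $f=(x_3/r)e^{-r}$. The unweighted term $[H,A]\psi_i\propto f/r^2$ is already not normalizable. The weighted terms are $u_k=iY_k(r)f$, with $Y_1=w$ and
\begin{equation}
Y_{k+1}=w\,\mathcal LY_k,\qquad
\mathcal LY=-\tfrac12Y''+\Big(1-\frac1r\Big)Y'+\Big(\frac1{r^2}-E\Big)Y .
\label{hyd}
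\end{equation}
Each $Y_k$ is a rational function that is $O(r^2)$ at the origin. For instance,
\[
Y_2=\frac{r^2(r^4+2r^3+3r^2+2r-2)}{(1+r^2)^4}-\frac{E\,r^4}{(1+r^2)^2}.
\]

We now derive two lower bounds for $z=-\kappa^2/2$ with $\kappa>1$, which is the case of $\mathcal A_{21}$ at any photon energy. On functions odd in $x_3$, the free resolvent acts in the half-space $x_3>0$ with kernel
\begin{equation}
\mathcal G(x,y)=\frac1{2\pi}\Big(\frac{e^{-\kappa\varrho}}{\varrho}-\frac{e^{-\kappa\varrho'}}{\varrho'}\Big)\ge\frac{x_3y_3\,e^{-\kappa\varrho}}{\pi\varrho'^{\,3}},
\label{green}
\end{equation}
where $\varrho=|x-y|$ and $\varrho'^{\,2}=\varrho^2+4x_3y_3$. The Born series for $(H-z)^{-1}$ converges, since $z$ lies below the ground state and the potential is attractive. All its terms have positive kernels in the half-space. Hence $(H-z)^{-1}v\ge\mathcal Gv$ there, whenever $v$ is odd in $x_3$ and non-negative for $x_3>0$.

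\emph{Arbitrary coefficients.} Write $s=iY(r)f$, so that $\mathcal LY=1$. The origin is a regular singular point with exponents $1$ and $-2$, and there is a particular power-series solution starting at $r^2$. The exponent $-2$ is excluded by $s\in L^2$. So $Y$ is analytic on $[0,\infty)$ and $Y(0)=0$. Equation \eqref{green}, used on the $x_3$ axis, gives $Y'(0)>0$.

Substitute $r=\tan\vartheta$. Then $w=\sin^2\vartheta$ and $\partial_r=\cos^2\vartheta\,\partial_\vartheta$. By Eq.~\eqref{hyd}, $\sum_{k\le n}c_kY_k$ is a trigonometric polynomial of degree at most $6n$ with a double zero at $\vartheta=0$. On $I=[0,\pi/4]$, the Bernstein--Walsh theorem \cite{Walsh} provides a trigonometric polynomial $X_n$ of degree $n$ that approximates the analytic function $Y(\tan\vartheta)$, and its derivative, to within $Ce^{-cn}$. The difference $W=X_n-\sum c_kY_k$ has $|W'(0)|\ge c$ for large $n$.

Videnskii's inequality \cite{BE} states that $\max_I|W'|\le Cn^2\max_I|W|$ for trigonometric polynomials of degree at most $6n$. It implies first that $\max_I|W|\ge cn^{-2}$, and then that $|W|$ exceeds half its maximum on an interval of length $cn^{-2}$. Hence $\int_I|W|^2\vartheta^2\dd\vartheta\ge cn^{-10}$, and
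\begin{equation}
\Big\|s-\sum_{k=1}^nc_ku_k\Big\|\ge c\,n^{-5}\qquad\text{for all }c_1,\dots,c_n\text{ and all large }n .
\label{low1}
\end{equation}

\emph{Arbitrary differential operators.} One may ask whether a different recursion could do better. Consider the retarded vertices $A_q=e^{iqx_1}p_3$, with $q\in\mathbb R$ treated as independent of $z$, so that $|A_q|=e^{|q|/2}$. For a differential operator $\mathcal D$ with measurable coefficients, put
\[
e_q=\big[(H-z)^{-1}-\mathcal D\big]A_q\psi_i,\qquad
\mathcal E(\mathcal D)=\sup_q\|e_q\|/|A_q| .
\]
The vertex-independent coefficients of Result 1 give an operator $\mathcal D=\sum_kc_kL^{k-1}w$ of order less than $2n$, with $\mathcal E(\mathcal D)\le Cn^{-\gamma}$.

Conversely, let $\mathcal D$ be any operator of order at most $2n$. Fix $x$ in the unit ball centered at $(0,0,2)$, and put
\[
a(t)=\frac{\tanh^{2n+2}(t-x_1)}{\cosh(t-x_1)},\qquad v(y)=a(y_1)f(y).
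\]
All derivatives of $v$ through order $2n$ vanish at $x$, so $(\mathcal Dv)(x)=0$. On the unit ball centered at $x+(\frac12\ln n+2,0,1)$ we have, for $n\ge2$,
\[
a\ge cn^{-1/2},\qquad f\ge\frac{cn^{-1/2}}{\ln n},\qquad\mathcal G(x,\cdot)\ge\frac{cn^{-\kappa/2}}{\ln^3n}.
\]
Thus $[(H-z)^{-1}v](x)\ge cn^{-(\kappa+3)/2}$.

Since $|\tanh t|\le1$ for $|\mathrm{Im}\,t|\le\pi/4$, a contour shift gives $a(t)=\int\hat a(q)e^{iqt}\dd q$ with $|\hat a(q)|\le Ce^{-\pi|q|/4}$, uniformly in $n$ and $x$. By linearity,
\[
cn^{-(\kappa+3)/2}\le\int e^{-\pi|q|/4}\,|e_q(x)|\,\dd q .
\]
Take the $L^2$ norm in $x$ over the first ball. Minkowski's inequality and $\pi/4>1/2$ give
\begin{equation}
\mathcal E(\mathcal D)\ge c\,n^{-(\kappa+3)/2}.
\label{low2}
\end{equation}

\result{3}{For hydrogen with the dipole vertex and $z<-\frac12$, no choice of coefficients in Eq.~\eqref{Tn} makes $s_n$ converge faster than $n^{-5}$. Moreover, the least error $\mathcal E$ over all differential operators of order at most $2n$ lies between $cn^{-(\kappa+3)/2}$ and $Cn^{-\gamma}$.}

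\section{Application to multi-particle targets: atoms and molecules}
\label{sec:mol}

Consider $N$ electrons and $N_{\rm n}$ fixed nuclei with charges $Z_\alpha>0$ and total charge $Z$:
\begin{equation}
H=\sum_j\frac{\bm p_j^2}2-\sum_{j,\alpha}\frac{Z_\alpha}{|\bm r_j-\bm R_\alpha|}+\sum_{j<l}\frac1{|\bm r_j-\bm r_l|}.
\label{mol}
\end{equation}
Let $\Omega$ be $\mathbb R^{3N}$ without the coalescence points, and take
\begin{equation}
\frac1w=1+\sum_{j,\alpha}\frac1{|\bm r_j-\bm R_\alpha|^2}+\sum_{j<l}\frac1{|\bm r_j-\bm r_l|^2}.
\label{wmol}
\end{equation}

To check (W1), let $r_a$ be any of these distances. Then $g\le r_a$. On $D(x,1/35)$ the corresponding three-vector changes by a complex vector of length at most $2\sqrt3\,g/35<r_a/10$. Its square changes by at most $0.21\,r_a^2$. So $1/r_a$ and $1/r_a^2$ are holomorphic there and change by less than half their values. This gives the bounds on $w$, and also $|V|\le C\sum_a1/r_a\le C/w(x)$. The argument holds however many particles are close together.

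For (W2) we use Hardy's inequalities $|\bm r_j-\bm R_\alpha|^{-2}\le4\bm p_j^2$ and $|\bm r_j-\bm r_l|^{-2}\le(\bm p_j-\bm p_l)^2$. Since $\sum_{j<l}(\bm p_j-\bm p_l)^2\le N\sum_j\bm p_j^2$, they yield
\[
1/w\le1+(4N_{\rm n}+N)\sum_j\bm p_j^2 .
\]
This also shows that $\mathcal Q$ is the Sobolev space $H^1$, so $H$ is the usual Coulomb hamiltonian. Next, average the hydrogenic bound $\frac14\bm p_j^2-Z/|\bm r_j-\bm R_\alpha|\ge-Z^2$ over $\alpha$ with weights $Z_\alpha/Z$. Dropping the electron repulsion, we get $\frac14\sum_j\bm p_j^2\le H+NZ^2$. So (W2) holds with
\begin{equation}
\Lambda=16N_{\rm n}+4N,\qquad b=NZ^2+1 .
\label{const}
\end{equation}

Above the ionization threshold we need the analytic continuation assumed in Result 2. It follows from complex scaling \cite{BC}, in the form given by Hunziker for fixed nuclei \cite{Hun}. Let $\bm v$ be a smooth vector field that vanishes near the nuclei and equals $\bm r$ at large distances. For small real $\theta$, let $\mathcal U_\theta$ be the unitary operator induced by $\bm r_j\to\bm r_j+\theta\bm v(\bm r_j)$. Let $\Sigma$ be the set of eigenvalues and thresholds of Eq.~\eqref{mol}, taken without symmetry restriction; it is closed and countable. We use three facts from that theory:
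\begin{itemize}
\item[(i)] $H_\theta=\mathcal U_\theta H\mathcal U_\theta^{-1}$ extends to an analytic family near $\theta=0$, with fixed domain $H^2$.
\item[(ii)] $\mathcal U_\theta\chi$ is analytic near $\theta=0$ for a dense subspace of vectors $\chi$.
\item[(iii)] For small $\theta$ with $\mathrm{Im}\,\theta>0$, the spectrum of $H_\theta$ meets the closed upper half-plane only within $\Sigma$.
\end{itemize}

Suppose that $E_i$ is a discrete eigenvalue in the antisymmetric space. By (i), its Riesz projection $\Pi_\theta$ in that space is analytic near $\theta=0$. Since $\Pi_0$ has finite rank, $\psi_i=\Pi_0\chi$ for some $\chi$ as in (ii). Then $\mathcal U_\theta\psi_i=\Pi_\theta\mathcal U_\theta\chi$ is analytic with values in $H^2$. For a dipole vertex, $\mathcal U_\theta A\mathcal U_\theta^{-1}$ is a first-order operator with bounded coefficients analytic in $\theta$. So $\mathcal U_\theta A\psi_i$ is analytic. The same holds for $\mathcal U_\theta B\psi_f$ if $E_f$ is discrete.

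For large negative $\mathrm{Re}\,z$, the identity
\[
\mathcal A(z)=\langle\mathcal U_{\theta^*}B\psi_f\,|\,(H_\theta-z)^{-1}\mathcal U_\theta A\psi_i\rangle
\]
extends from real to small complex $\theta$. Fix $\theta$ with $\mathrm{Im}\,\theta>0$. By (iii), the right side continues $\mathcal A$ through the upper half-plane and across every real point outside $\Sigma$. Results 1 and 2 now give our main statement.

\result{4}{Consider any atom or molecule \eqref{mol}, with the weight \eqref{wmol}.

(a) For any eigenstates $\psi_i,\psi_f$ and any vertices, retarded or not, all the states $O_k\psi_i$ are normalizable. At every $z\notin\sigma(H)$, the amplitudes $\mathcal A^{(n)}(z)$ converge with error $O(n^{-\gamma})$ for some $\gamma>0$. The error obeys the explicit bound \eqref{cert}, with the constants \eqref{const}.

(b) For discrete initial and final states, the dipole Rayleigh and Raman amplitudes \eqref{KH} are obtained with error $O(n^{-\gamma'})$, for some $\gamma'>0$, at every photon energy such that $E_i+E_1$ and $E_i-E_2$ lie outside the closed countable set $\Sigma$. Equation \eqref{Tn} is used off the spectrum, and Eq.~\eqref{extra} in the continuum.}

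\section{Further extensions}

Like the method of Ref.~\cite{FSAS}, the expansion takes the initial state as given. For a ground state, the same recursion can also supply it.

Let $E_0=\min\sigma(H)$ be a discrete eigenvalue, with eigenprojection $\Pi$, and take $z=E_0$ in Eq.~\eqref{L}. The kernel of $L$ is the ground eigenspace. Let $\Pi_w$ be the projection onto it that is orthogonal in $\Hw$. Since $H-E_0+\Pi\ge c(H+b)\ge c/(\Lambda w)$, a finite-rank perturbation makes $L$ strictly positive. By Weyl's theorem, $0$ is isolated in the spectrum of $L$. The real case of Sec.~\ref{sec:filter} then gives a filter $\Phi$ that equals $1$ on the kernel and has norm at most $\frac12$ on its complement.

Let $\chi$ be regular, with $\Pi_w\chi\ne0$. For a molecule, any determinant of Slater or Gaussian orbitals centered at the nuclei is regular, with majorant $Ce^{-c|x|}$. Put $v_n=\mathcal P_n(L)\chi$. Equation \eqref{tail}, applied to $\chi$ and $L\chi$ with a common $\Gamma$, shows that $\|v_n-\Pi_w\chi\|_w$ and $\|Lv_n\|_w$ are both $O(n^{-\gamma})$. Therefore
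\[
\langle v_n|(H-E_0)v_n\rangle=\langle v_n-\Pi_w\chi|Lv_n\rangle_w=O(n^{-2\gamma}),\qquad\|v_n\|\to\|\Pi_w\chi\|>0 .
\]
The vector $v_n$ lies in
\[
\mathcal K_n=\mathrm{span}\{[w(H-\lambda)]^k\chi:\ 0\le k\le n,\ \lambda\in\mathbb R\}.
\]
This space does not depend on $E_0$. Expanding in powers of $\lambda$ shows that its dimension is at most $(n+1)(n+2)/2$. The variational principle now gives:

\result{5}{If $\chi$ is regular and $\Pi_w\chi\neq0$, the lowest Rayleigh--Ritz energy in $\mathcal K_n$ exceeds $E_0$ by $O(n^{-2\gamma})$.}

This proves the convergence of a quadratically scaled version of Nakatsuji's construction \cite{Nak}. The Ritz vectors are regular, and by the spectral gap they approach the ground eigenspace in $\mathcal Q$. The proof of Result 1 applies to any regular $\tilde\psi$ in place of $\psi_i$, with $u_k=L^{k-1}wA\tilde\psi$. At fixed $z$, this replacement changes $s$ by at most $\|A(\psi_i-\tilde\psi)\|/\delta_z$.

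Some questions remain open. We have not determined the best exponent. The value \eqref{gamma} is only a lower bound, and it may be very small for large targets or near a resonance. The integrals $G_{jk}$ are $3N$-dimensional. We report no numerical calculations and make no claim about efficiency relative to basis-set methods. Potentials with a kink, such as $|x|$, and the Dirac hamiltonian are not covered.

\section{Summary and conclusions}

We have replaced the commutator series of Ref.~\cite{FSAS}, which is undefined beyond its lowest terms for hydrogen and divergent for the Morse potential, by a weighted expansion that provably converges. The weight turns the Coulomb interaction into a bounded perturbation and limits the growth of the $k$th commutator to $C^k(2k)!$. This is enough to reconstruct the intermediate state with a power-law error, and hydrogen shows that a power law is the best possible.

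For atoms and molecules of any size, the dipole Rayleigh and Raman amplitudes between discrete states are thereby expressed through the initial and final states alone. The expansion applies from optical frequencies to energies above the ionization threshold, with a power-law rate outside a closed countable set of photon energies.

\appendix
\section{Eigenstates are regular}

Weighted derivative bounds for Coulomb and Hartree--Fock eigenfunctions are known \cite{FS,MaMa}. We give a direct proof of the form we need, by the classical method of nested domains.

Let $H\psi=E_i\psi$, so that $\psi\in\mathcal Q$ and $\psi$ is smooth in $\Omega$. Fix $x\in\Omega$ and use the variable $y=2(x'-x)/\varepsilon g(x)$. Then $\nabla_y^2\psi=\mathcal V\psi$, where $\mathcal V=\frac12\varepsilon^2w(x)(V-E_i)$. By (W1), $\mathcal V$ is holomorphic for $|y_l|<2$ and bounded by a constant $K$ independent of $x$. Hence $|\partial^\alpha\mathcal V|\le K\,|\alpha|!$ on the real cube $|y_l|\le1$.

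Local boundedness of solutions (Ref.~\cite{GT}, Theorem 8.17) gives $|\psi|\le M_0(x)$ on that cube, where
\[
M_0(x)^2=\frac C{g(x)^d}\int_{\max_l|x_l'-x_l|<\varepsilon g(x)}|\psi(x')|^2\,\dd x' .
\]
In this integral $g(x')$ and $g(x)$ are comparable. Fubini's theorem therefore yields $\|M_0\|_w\le C\|\psi\|_w<\infty$.

Put $\delta(y)=1-\max_l|y_l|$ and $\Theta=d+K+1$. We prove by induction on $k=|\alpha|$ that
\begin{equation}
|\partial^\alpha\psi(y)|\le M_0\,\big(\Theta k/\delta(y)\big)^k .
\label{ind}
\end{equation}
The case $k=0$ is the bound just stated. Assume Eq.~\eqref{ind} through order $k$, and consider the cube of half-side $h=\delta(y)/(k+1)$ centered at $y$. On it $\delta\ge kh$, so derivatives of order $j\le k$ are bounded by $M_0(\Theta/h)^j$. Leibniz's rule, with $kh\le1$ and $\Theta\ge2$, gives
\[
|\nabla^2\partial^\alpha\psi|\le KM_0\sum_{j=0}^kk^j(\Theta/h)^{k-j}\le2KM_0(\Theta/h)^k .
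\]
The gradient estimate at the center of a cube (Ref.~\cite{GT}, Sec.~3.4) reads $|\partial_lv|\le(d/h)\sup|v|+(h/2)\sup|\nabla^2v|$. With $v=\partial^\alpha\psi$ it gives
\[
|\partial_l\partial^\alpha\psi(y)|\le(d/h+Kh)\,M_0(\Theta/h)^k\le M_0(\Theta/h)^{k+1},
\]
which is Eq.~\eqref{ind} at order $k+1$.

Thus $\psi$ is real-analytic. For complex $y$ with $|y_l|<\rho_0=1/(2e\Theta d)$, its Taylor series at $y=0$ is bounded by $M_0\sum_k(\Theta kd\rho_0)^k/k!\le2M_0$. So $\psi$ is regular, with $\rho=\varepsilon\rho_0/2$ and $M=2M_0$.

\begin{thebibliography}{99}
\bibitem{DL} A. Dalgarno and J. T. Lewis, Proc. R. Soc. London A \textbf{233}, 70 (1955).
\bibitem{Rocca} D. Rocca, R. Gebauer, Y. Saad, and S. Baroni, J. Chem. Phys. \textbf{128}, 154105 (2008).
\bibitem{FSAS} F. Fratini, L. Safari, P. Amaro, and J. P. Santos, \emph{Two-photon processes based on quantum commutators}, arXiv:1801.06892.
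\bibitem{Schwartz} C. Schwartz, Phys. Rev. \textbf{123}, 1700 (1961).
\bibitem{FH} R. C. Forrey and R. N. Hill, Ann. Phys. (N.Y.) \textbf{226}, 88 (1993).
\bibitem{Silk} M. Si\l{}kowski, \emph{Large-photon-energy asymptotics of the Bethe logarithm for arbitrary Coulomb systems}, arXiv:2612.24941.
\bibitem{Nak} H. Nakatsuji, Phys. Rev. Lett. \textbf{93}, 030403 (2004); Phys. Rev. A \textbf{72}, 062110 (2005); H. Nakashima and H. Nakatsuji, J. Chem. Phys. \textbf{127}, 224104 (2007).
\bibitem{SS} Y. Saad and M. H. Schultz, SIAM J. Sci. Stat. Comput. \textbf{7}, 856 (1986).
\bibitem{MM} D. Masson and W. K. McClary, J. Funct. Anal. \textbf{10}, 19 (1972).
\bibitem{Simon} B. Simon, Indiana Univ. Math. J. \textbf{20}, 1145 (1971).
\bibitem{Sundman} K. F. Sundman, Acta Math. \textbf{36}, 105 (1913).
\bibitem{CM} N. Caruso and A. Michelangeli, \emph{Convergence of the conjugate gradient method with unbounded operators}, arXiv:1908.10110.
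\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber, and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed. (Birkh\"auser, Basel, 2011).
\bibitem{DT} L. Demanet and A. Townsend, Found. Comput. Math. \textbf{19}, 297 (2019).
\bibitem{Walsh} J. L. Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, 5th ed. (AMS, Providence, 1969), Chap.~IV.
\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities} (Springer, New York, 1995), Sec.~5.1.
\bibitem{BC} E. Balslev and J. M. Combes, Commun. Math. Phys. \textbf{22}, 280 (1971).
\bibitem{Hun} W. Hunziker, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{45}, 339 (1986).
\bibitem{FS} S. Fournais and T. \O{}stergaard S\o{}rensen, \emph{Pointwise estimates on derivatives of Coulombic wave functions and their electron densities}, arXiv:1803.03495.
\bibitem{MaMa} Y. Maday and C. Marcati, \emph{Weighted analyticity of Hartree-Fock eigenfunctions}, arXiv:2010.06923.
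\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983).
\end{thebibliography}

\end{document}
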